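\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\fGCc}{\mathrm{fGCc}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\Hrel}{\mathcal{H}^{\mathrm{rel}}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cs}{\mathrm{cs}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Cancellations in the odd graph cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

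\begin{abstract}
Khoroshkin, Willwacher and \v Zivkovi\'c found a spectral sequence in which the cohomology classes of Kontsevich's odd graph complex cancel in pairs. We give a closed formula for the partners of all loop graphs, and prove their conjecture that these partners are trivalent. We also show that the first differential is non-zero on trivalent classes in every loop order $\geq 4$. In particular, $H^{-6}(\GC_3)$ is non-zero in every loop order $\geq 6$.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's graph complexes $\GC_d$ \cite{Kon} are spanned by connected graphs with at least trivalent vertices, and their differential splits a vertex into two. Up to regrading there are two of them, the even complex $\GC_2$ and the odd complex $\GC_3$. One of the few structural results about their cohomology is the main theorem of Khoroshkin, Willwacher and \v Zivkovi\'c \cite{KWZ}. In the odd case it provides a spectral sequence
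\begin{equation}\label{equ:ss}
E^1=H(\GC_3)\oplus\prod_{k\geq 1}\Q L_{4k-1}\ \Longrightarrow\ \Q\,\Theta .
\end{equation}
Here $L_n$ is the loop with $n$ vertices, and $\Theta$ has two vertices joined by three edges. The differential $d_r$ raises the loop order by $r$, and it is zero for odd $r$. Thus every class but one has a ``partner''. The theorem does not say what this partner is, or in which degree it lives.

We write $H^j(\GC_3)_\ell$ for the part of loop order $\ell$. The following is known.
\begin{itemize}
\item For $\ell\geq3$ the cohomology lives in degrees $-\ell\leq j\leq -3$. Naef and Willwacher \cite{NW} showed that the bottom degree vanishes unless $\ell=3,6$. Computer calculations reach $\ell=11$ \cite{W11}. The Euler characteristic forces many more classes \cite{Bor}, but does not locate them.
\item The top degree $H^{-3}(\GC_3)$ is spanned by trivalent graphs. It is a commutative algebra \cite{DKC,Vogel}, conjecturally generated by Vogel's classes $t,\omega_0,\omega_1,\dots$ of loop orders $3,5,7,\dots$. In \cite{KWZ} the partners of $L_3$ and $L_7$ are computed. It is conjectured there that the partners of all loops are trivalent \cite[Conjecture 1]{KWZ}, and that they are variants of Vogel's generators.
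\item By \eqref{equ:ss} the space $H^{\leq -4}(\GC_3)$ has infinite dimension \cite{KWZ}. To our knowledge this has not been shown for any single degree $j\leq-4$. Brown, Hu and Panzer \cite{BHP} proved that the Lie bracket of the tetrahedron with itself is non-zero in $H^{-6}(\GC_3)_6$.
\item In the even case more is known. The partners of the loops were found in \cite{KWZ}, and the cancellations are studied further in \cite{Wtri,PW,TZ}. A second spectral sequence in the odd case is constructed in \cite{Z}.
\end{itemize}

Our main result sharpens \eqref{equ:ss} by locating two infinite families of partners. To state it, let $w_{2j}$ be the wheel, i.e., a loop with $2j$ legs. Let
\[
\Omega=\exp\Big(\sum_{j\geq1}\frac{B_{2j}}{4j\,(2j)!}\,w_{2j}\Big)
\]
be the wheels element of \cite{BGRT}, where the $B_{2j}$ are the Bernoulli numbers and the product is disjoint union. We set
\[
P_k:=\langle w_{2k},\Omega\rangle\in H^{-3}(\GC_3)_{2k+1},
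\]
where $\langle\cdot,\cdot\rangle$ is the sum over all ways of gluing the legs of the first argument bijectively to those of the second. For $x\in H^{-3}(\GC_3)_\ell$ we write the $\gl_N$ weight of $x$ (see section \ref{sec:trivalent}) as
\[
W_N(x)=a_0(x)N^{\ell+1}+a_1(x)N^{\ell-1}+\cdots .
\]

\begin{thm}\label{thm:main}
The spectral sequence \eqref{equ:ss} has the following properties.
\begin{enumerate}
\item[(a)] For every $k\geq1$ the classes $L_{4k-1}$ and $P_k$ are non-zero on the page $E^{2k}$, and $d_{2k}L_{4k-1}$ is a non-zero rational multiple of $P_k$. We have
\[
W_N(P_k)=\sum_{i,j=1}^N(i-j)^{2k},
\]
and $P_k$ is indecomposable in the algebra $H^{-3}(\GC_3)$.
\item[(b)] Let $x\in H^{-3}(\GC_3)_\ell$ with $\ell\geq3$. If
\[
\ell(\ell+1)\,a_0(x)+12\,a_1(x)\neq0,
\]
then $d_2x\neq0$ in $H^{-6}(\GC_3)_{\ell+2}$. Such an $x$ exists for every $\ell\geq4$.
\end{enumerate}
\end{thm}

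Part (a) proves \cite[Conjecture 1]{KWZ}. It also shows that if Vogel's classes generate $H^{-3}(\GC_3)$, then so do the $P_k$. Part (b) comes from a formula for the value of a graph homology class on the bracket of any two trivalent classes, see Theorem \ref{thm:bracket}. That formula has the following consequence.

\begin{cor}\label{cor:main}
The space $H^{-6}(\GC_3)_\ell$ is non-zero if and only if $\ell\geq6$. Furthermore $[P_k,P_l]\neq0$ for all $k,l\geq1$.
\end{cor}

\begin{rem}
The two parts have independent proofs. Part (a) uses the Lie algebra cohomology of the Weyl algebra, and part (b) uses Getzler's relation on $\overline\mM_{1,4}$. We do not determine the full rank of $d_2$, and we prove nothing new in the even case.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:gc} fixes conventions. Parts (a) and (b) of Theorem \ref{thm:main} are shown in sections \ref{sec:loops} and \ref{sec:triv}. Appendix \ref{app} contains two consistency checks.

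\section*{Notation}
The ground field is $\Q$, and all homology groups have rational coefficients. Moduli spaces of curves are treated as orbifolds. Repeated indices are summed over.

\section{Graph complexes}\label{sec:gc}

\subsection{The odd complex and its extra differential}
An orientation of a graph is an ordering of the set of its vertices and half-edges, written as a wedge product. Let $\fGCc_1$ be the space of series of connected oriented graphs, where a reordering acts by its sign. Graphs with tadpoles are zero by symmetry. Let
\[
\GC_1\subset\GC_1^{\geq2}\subset\fGCc_1
\]
be the subspaces of at least trivalent and of at least bivalent graphs. A graph with $v$ vertices and $e$ edges has degree $v-1$. We put $b=e-v$, so that the loop order is $b+1$, and we call $2e-3v=2b-v$ the \emph{excess}. The complex $\GC_3$ has the same graphs as $\GC_1$, placed in degree $-3$ minus the excess.

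The Lie bracket is the graded commutator of the insertion product. A term of $x\bullet y$ is obtained by removing a vertex $v$ of $x$ and attaching its half-edges to vertices of $y$. If $x$ has the orientation $v\wedge o$ and $y$ has the orientation $o_y$, then this term has the orientation $o_y\wedge o$. Here and below we suppress overall signs that depend only on the degrees.

Let $\Theta_j$ be the graph with two vertices and $j$ edges, so that $\Theta=\Theta_3$. The differential of \cite{KWZ} is
\[
D=D_0+D_2+D_4+\cdots,\qquad D_{r}=\frac1{(r+1)!}[\Theta_{r+1},\cdot\,].
\]
It preserves $\GC_1$ and $\GC_1^{\geq2}$, and $D_r$ raises $b$ by $r$. On $\GC_1$ we have $D_0=\pm2\partial$, where $\partial$ is the sum over all splittings of a vertex into two at least trivalent vertices. If a new vertex $u$ is split off from $w$ and the new edge has half-edges $h_u,h_w$, then the orientation is multiplied from the left by $u\wedge h_u\wedge h_w$.

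The spectral sequence \eqref{equ:ss} is that of $(\fGCc_1,D)$ filtered by $b$ \cite[Theorems 1 and 2]{KWZ}. The differential $d_r$ adds one vertex and raises the excess by $2r-1$. We have $E^2=E^1$ and $d_2=\frac16[\Theta,\cdot\,]$.

\subsection{Trivalent graphs}\label{sec:trivalent}
A ribbon structure on a graph is a cyclic order of the half-edges at each vertex. A ribbon graph $X$ thickens to an oriented surface $\Sigma_X$. Its boundary circles are the \emph{faces}, and we denote their number by $n(X)$. A trivalent ribbon graph has the canonical orientation
\[
o_X=\bigwedge_v\,(v\wedge h_1\wedge h_2\wedge h_3),
\]
where $(h_1,h_2,h_3)$ is the cyclic order at $v$. This identifies $H^{-3}(\GC_3)$ with the space of connected closed Jacobi diagrams modulo the antisymmetry and IHX relations. Diagrams with a separating edge are zero in this space.

A metric Lie algebra assigns a weight to each diagram, by contracting structure constants along the edges. For $\gl_N$ with the trace form the weight is \cite{BN}
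\[
W_N(x)=\sum_X\epsilon(X)N^{n(X)}.
\]
The sum is over the ribbon structures $X$ on $x$, and $\epsilon(X)=\pm1$ compares $o_X$ with the orientation of $x$. If $X$ has genus $g$ and loop order $\ell$, then $n(X)=\ell+1-2g$. Hence $a_g(x)$ is the signed number of ribbon structures of genus $g$. We orient $\Theta$ so that $W_N(\Theta)=2N^3-2N$.

\section{The partners of the loops}\label{sec:loops}

The proof of Theorem \ref{thm:main}(a) has four steps.
\begin{enumerate}
\item We embed the graph complex quasi-isomorphically into a complex of hairy graphs, which are cochains of the Weyl algebra.
\item There $L_{4k-1}$ extends to a Chern--Simons cochain, whose differential is a Chern--Weil cocycle.
\item We find the trivalent part of this cocycle by evaluating it on a family of cubic Dirac operators.
\item We compute the $\gl_N$ weight of the result.
\end{enumerate}

\subsection{Hairy complex}
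Let $V$ be a symplectic vector space with Poisson tensor $\Pi$. Let $\mW$ be the algebra of polynomials on $V$ with the Moyal product $f\star g=\sum_j\frac1{j!}\Pi^j(f,g)$, regarded as a Lie algebra under the commutator.

A hairy graph is a graph with external legs, called hairs. Hairs count towards the valence of a vertex, but not towards $b$. A hairy graph with $v$ vertices defines a Chevalley--Eilenberg $v$-cochain of $\mW$ with values in $\mW$. A vertex of valence $j$ carries the $j$-th derivative at the origin of one argument, an edge carries $\Pi$, and a hair carries the coordinate functions of $V$. By classical invariant theory, finitely many distinct non-zero graphs give linearly independent cochains once $\dim V$ is large, cf.\ \cite{Kon}. The Chevalley--Eilenberg differential is given by a graphical formula independent of $V$, with two kinds of terms:
\begin{itemize}
\item a vertex is replaced by two vertices joined by an odd number of edges;
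\item a new vertex, carrying any number of hairs, is attached to an odd number of the old hairs.
\end{itemize}
We again write this differential as $D=D_0+D_2+\cdots$, according to the change of $b$.

Let $\mH$ be the complex of series of connected hairy graphs with at least one vertex and without vertices of valence $0$. Let $\Hrel\subset\mH$ consist of the graphs without bivalent vertices. All our cochains are $\mathfrak{sp}(V)$-invariant, and $\Hrel$ consists of those that vanish whenever an argument is quadratic. Hence $\Hrel$ is a subcomplex.

A graph in $\GC_1^{\geq2}$ acts on $\mW$ as a polydifferential operator, and $D$ then becomes the Chevalley--Eilenberg differential \cite[section 4]{KWZ}. Taylor expansion at the origin therefore gives an injective map of complexes $\iota:\GC_1^{\geq2}\to\mH$, which attaches hairs in all possible ways. Let $\pi:\mH\to\GC_1^{\geq2}$ be the linear map that discards all graphs with a hair or a univalent vertex. Then $\pi\iota=\mathrm{id}$.

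\begin{lemma}\label{lem:hairy}
The map $\pi$ commutes with $D_0$. The quotients $\mH/\iota\GC_1^{\geq2}$ and $\Hrel/\iota\GC_1$ are acyclic with respect to $D$.
\end{lemma}
\begin{proof}
If a graph has a hair or a univalent vertex, then so has each term of its image under $D_0$. Hence $\mH=\iota\GC_1^{\geq2}\oplus\ker\pi$ as a complex with differential $D_0$. This gives the first claim.

The only part of $D_0$ that lowers the number of hairs is the operator $\kappa$ that turns a hair into an edge ending in a univalent vertex. Up to a factor, $\kappa$ is the Koszul differential that sends the coordinate functions to the linear Taylor coefficients. Let $h$ be the usual Koszul homotopy, which turns a univalent vertex back into a hair. Suitably normalized, $\kappa h+h\kappa$ multiplies a graph by the total number of its hairs and univalent vertices. So $(\ker\pi,\kappa)$ is acyclic. Solving order by order in the number of hairs, we find that $(\ker\pi,D_0)$ is acyclic. Solving order by order in $b$, we find that $(\mH/\iota\GC_1^{\geq2},D)$ is acyclic.

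Both $\kappa$ and $h$ preserve $\Hrel$, and $\pi\Hrel=\GC_1$. Hence the same argument applies to the second quotient.
\end{proof}

\subsection{Chern--Simons cochains}
We use the standard Chern--Weil cocycles of the Weyl algebra, cf.\ \cite{FFS}. For $f\in\mW$ let $\theta(f)$ be the commutator with the quadratic part of $f$, acting on linear functions. The curvature
\[
R(f,g)=[\theta(f),\theta(g)]-\theta([f,g])
\]
vanishes if $f$ or $g$ is constant or quadratic. Put
\[
\ch_k=\tr R^{2k},\qquad
\cs_k=2k\int_0^1\tr\Big(\theta\,\big(sR+(s^2-s)\theta^2\big)^{2k-1}\Big)\,ds .
\]
These cochains are series of connected graphs without hairs, with $\ch_k\in\Hrel$ and $\cs_k\in\mH$. They take values in the constants, on which $\mW$ acts trivially. So the usual transgression formula gives $D\cs_k=\ch_k$.

\begin{prop}\label{prop:lift}
There are $\hat L\in\GC_1^{\geq2}$, $\hat P\in\GC_1$ and $B\in\Hrel$ such that
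\[
D\hat L=\hat P,\qquad \iota\hat P=\ch_k-DB,
\]
and such that the part of $\hat L$ with $b=0$ is a non-zero multiple of $L_{4k-1}$.
\end{prop}
\begin{proof}
The elements $\hat P$ and $B$ exist by Lemma \ref{lem:hairy}. Then $\cs_k-B$ is a cocycle modulo $\iota\GC_1^{\geq2}$. By the lemma again,
\[
\cs_k-B=\iota\hat L+DB'
\]
for some $\hat L$ and some $B'\in\mH$. Applying $D$ gives $D\hat L=\hat P$.

Now apply $\pi$ to the displayed equation and take the part with $b=0$. The term $\pi B$ is at least trivalent and does not contribute. Since $b\geq-1$ on $\mH$, the term $DB'$ contributes $D_0$ of a multiple of $L_{4k-2}$, and this loop is zero by symmetry.

It remains to consider $\cs_k$. Each term of $R$ has a univalent vertex or a multiple edge, because the terms with two bivalent vertices cancel. So the terms of $\cs_k$ containing $R$ are killed by $\pi$ or have $b\geq2$. What is left is $2k\int_0^1(s^2-s)^{2k-1}ds\cdot\tr\theta^{4k-1}$, a non-zero multiple of $L_{4k-1}$.
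\end{proof}

The graphs in $\hat P$ have $4k$ vertices and non-negative excess. Hence they satisfy $b\geq2k$, with equality exactly for the trivalent ones. Let $\hat P_0$ be the trivalent part. We conclude that $L_{4k-1}$ survives to $E^{2k}$, where $d_{2k}$ sends it to a non-zero multiple of the class of $\hat P_0$. It remains to compute this class and to see that it is not zero.

\subsection{Dirac operators}
The graphical formulas above are equally valid for symplectic super vector spaces. We apply them to a metric Lie algebra placed in odd degree. Let $f_{abc}$ be its structure constants in an orthonormal basis. Then $\mW$ is the Clifford algebra on odd variables $\xi_a$. Left and (graded) right multiplication by $\xi_a$ are the operators $\xi_a+\partial_a$ and $\xi_a-\partial_a$, where $\partial_a=\partial/\partial\xi_a$.

The calculations in this subsection use only contraction of indices, the antisymmetry of $f_{abc}$ and the Jacobi identity. We therefore read all index expressions as Jacobi diagrams. In other words, we work with the universal metric Lie algebra in the tensor category of such diagrams. For instance, $w_{2j}$ is the expression $\tr(\ad z)^{2j}$.

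For even parameters $\mu_a$ consider the odd element
\[
Q=\tfrac16f_{abc}\xi_a\xi_b\xi_c+\mu_a\xi_a .
\]
Its first term is that of Kostant's cubic Dirac operator \cite{Kos}, and this family of operators appears in \cite{FHT}. From the formulas for left and right multiplication we obtain
\begin{equation}\label{equ:adQ}
[Q,\cdot\,]=f_{abc}\xi_a\xi_b\partial_c+\tfrac13f_{abc}\partial_a\partial_b\partial_c+2\mu_a\partial_a .
\end{equation}
By the Jacobi identity it follows that
\begin{equation}\label{equ:Qsquare}
Q\star Q=f_{abc}\xi_a\xi_b\mu_c+(\text{terms independent of }\xi).
\end{equation}

The functional in the next lemma is built from the solution of the classical dynamical Yang--Baxter equation that Alekseev and Meinrenken \cite{AM} used to study the Duflo map. A diagrammatic version of their work is due to Kricker \cite{Kri}. We verify directly what we need.

\begin{lemma}\label{lem:tau}
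There is a linear functional $\tau$ on polynomials in $\xi$ and $\mu$ such that
\[
\tau\circ[Q,\cdot\,]=0,\qquad\tau(1)=1,\qquad\tau\big(\tr(\ad\mu)^{2k}\big)=4^kP_k .
\]
\end{lemma}
\begin{proof}
Write $\eta_a=\partial/\partial\xi_a$ and $z_a=\partial/\partial\mu_a$. Let $Z=\ad z$, so that $Z_{ab}=-f_{abc}z_c$. Put
\[
\phi(x)=\coth x-\frac1x,\qquad r=\phi(Z),\qquad S=\frac12\tr\log\frac{\sinh Z}{Z},\qquad
\Psi=\exp\big(S+\tfrac12r_{ab}\eta_a\eta_b\big).
\]
The matrix $r$ is antisymmetric since $\phi$ is odd. Define $\tau(u)=(\Psi u)|_{\xi=\mu=0}$. As $e^S=\Omega(2z)$, the last two properties hold.

Precomposing $\tau$ with multiplication by $\xi_a$ replaces $\Psi$ by its right derivative with respect to $\eta_a$. Precomposing with multiplication by $\mu_a$ replaces it by $\partial\Psi/\partial z_a$. By \eqref{equ:adQ}, the functional $\tau\circ[Q,\cdot\,]$ is thus given by $\Psi\cdot(E_1+E_3)$, where
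\begin{align*}
E_1&=\Big(2\frac{\partial S}{\partial z_c}-f_{abc}r_{ab}\Big)\eta_c,\\
E_3&=f_{abc}(r\eta)_a(r\eta)_b\eta_c+\frac{\partial r_{ab}}{\partial z_c}\eta_a\eta_b\eta_c+\frac13f_{abc}\eta_a\eta_b\eta_c .
\end{align*}
The function $\phi$ is the derivative of $\log(\sinh x/x)$. Hence $2\,\partial S/\partial z_c=-r_{ba}f_{abc}$, and $E_1=0$.

To treat $E_3$, let the monomial $x_1^ix_2^jx_3^l$ stand for $f_{abc}(Z^i\eta)_a(Z^j\eta)_b(Z^l\eta)_c$. The expression attached to a power series depends only on its symmetrization. By the Jacobi identity we may also impose $x_1+x_2+x_3=0$. The first term of $E_3$ is $\phi(x_1)\phi(x_2)$. In the second term a power $Z^n$ contributes $-\sum_{i+j=n-1}(-x_1)^ix_2^j$, so this term is $(\phi(x_1)+\phi(x_2))/x_3$. Using $\sum_{\rm cyc}1/(x_1x_2)=0$, we find that $3E_3$ is represented by
\[
1+\sum_{\rm cyc}\Big(\phi(x_1)\phi(x_2)+\frac{\phi(x_1)+\phi(x_2)}{x_3}\Big)=1+\sum_{\rm cyc}\coth x_1\coth x_2 .
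\]
This is zero by the addition formula for $\coth$.
\end{proof}

\begin{prop}\label{prop:identify}
In $H^{-3}(\GC_3)$ the class of $\hat P_0$ is a non-zero rational multiple of $P_k$.
\end{prop}
\begin{proof}
For $F\in\mH$ let $F(Q)$ be the result of placing $Q$ at every vertex. In each degree only finitely many graphs contribute, since $Q$ is cubic. By the definition of the Chevalley--Eilenberg differential, $(DF)(Q)$ is the sum of $\pm[Q,F(Q)]$ and of terms in which one vertex of $F$ carries $Q\star Q$. If $F\in\Hrel$, the latter terms vanish by \eqref{equ:Qsquare}. Hence $\tau((DB)(Q))=0$, and Proposition \ref{prop:lift} gives
\[
\tau\big((\iota\hat P)(Q)\big)=\tau\big(\ch_k(Q)\big).
\]
Only the trivalent graphs without hairs contribute on the left. Their value is $\pm\hat P_0$, read as a Jacobi diagram, because the Koszul signs of the odd indices produce the orientation $o_X$.

On the right we have $\theta(Q)=0$. So $R(Q)$ is a non-zero multiple of $\theta(Q\star Q)$, and by \eqref{equ:Qsquare} it is a non-zero rational multiple of $\ad\mu$. Lemma \ref{lem:tau} now gives the claim.
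\end{proof}

\subsection{End of proof}
\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\rho=\mathrm{diag}(\frac{N-1}2,\frac{N-3}2,\dots,\frac{1-N}2)$. For $z\in\gl_N$ with eigenvalues $z_i$, Harish-Chandra's integral formula \cite{HC} gives
\[
\int_{U(N)}e^{\tr(z\,u\rho u^{-1})}du=\prod_{i<j}\frac{2\sinh((z_i-z_j)/2)}{z_i-z_j}=\Omega(z).
\]
So pairing an invariant polynomial with $\Omega$ is the same as evaluating it at $\rho$. In particular
\[
W_N(P_k)=\tr(\ad\rho)^{2k}=\sum_{i,j}(i-j)^{2k},
\]
and $P_k\neq0$ in $H^{-3}(\GC_3)$. A differential that hits $P_k$ starts at a class with $4k-1$ vertices and negative excess. The only such class in $E^1$ is $L_{4k-1}$. Hence $P_k$ is still non-zero in $E^{2k}$. Propositions \ref{prop:lift} and \ref{prop:identify} now give the statement about $d_{2k}$.

It remains to show indecomposability. We have
\begin{equation}\label{equ:gen}
N^2+\sum_{k\geq1}W_N(P_k)\frac{x^{2k}}{(2k)!}=\frac{\sinh^2(Nx/2)}{\sinh^2(x/2)} .
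\end{equation}
So the coefficient of $N^2$ in $W_N(P_k)$ is $(1-2k)B_{2k}\neq0$. It therefore suffices to show that $N^3$ divides $W_N(xy)$ whenever $x$ and $y$ have loop order $\geq3$. This is known from Vogel's work \cite{Vogel}, and we recall the argument.

The product $xy$ is formed by removing a vertex from each graph, antisymmetrizing the three loose ends and joining them. The unit is $\Theta$. For $\gl_N$, the graph $x$ with a vertex removed is a combination of products of traces in three arguments. Its antisymmetrization is hence $\chi_x(N)f_{abc}$ for a polynomial $\chi_x$, and
\[
W_N(xy)=\chi_x(N)\,\chi_y(N)\,(2N^3-2N).
\]
The number $\chi_x(0)$ is the corresponding factor for $\gl(1|1)$. This superalgebra has an automorphism that multiplies its metric by any $\lambda\neq0$: rescale $E_{12}$ and $E_{11}+E_{22}$ by $\lambda$, and fix $E_{21}$ and $E_{11}-E_{22}$. But rescaling the metric multiplies the factor by $\lambda^{2-\ell}$, where $\ell$ is the loop order of $x$. So $\chi_x(0)=0$ for $\ell\geq3$.
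\end{proof}

\section{The partners of trivalent classes}\label{sec:triv}

Since $d_2=\frac16[\Theta,\cdot\,]$, we need a way of detecting Lie brackets of trivalent classes.

\begin{thm}\label{thm:bracket}
In each loop order there is a linear functional $\mG$ on $H^{-6}(\GC_3)$ such that, for all $x\in H^{-3}(\GC_3)_i$ and $y\in H^{-3}(\GC_3)_j$,
\[
\mG([x,y])=\pm(i-1)(j-1)\Big(j(j+1)(j-2i+2)\,a_1(x)a_0(y)+i(i+1)(i-2j+2)\,a_0(x)a_1(y)\Big).
\]
\end{thm}

The proof has three steps.
\begin{enumerate}
\item Summing over ribbon structures maps $H^{-6}(\GC_3)$ to $H_3(\mM_{1,n}/S_n)$.
\item The image of $[x,y]$ is a sum of boundaries of explicit four-dimensional families of stable curves.
\item Getzler's relation yields a class in $H^3(\mM_{1,n}/S_n)$. Its value on such a boundary is a count of curves with two nodes.
\end{enumerate}

\subsection{Ribbon complex}
Let $\Mod$ be the mapping class group of a torus with $n$ unordered punctures. It is the fundamental group of the aspherical orbifold $\mM=\mM_{1,n}/S_n$. We recall its description by ribbon graphs \cite{Har,Kon,CV,Igu}. The isotopy classes of at least trivalent spines of the punctured surface index the cells of a contractible complex $\mK$, on which $\Mod$ acts with finite stabilizers. The cell of a spine is a product of associahedra, and its dimension is the excess. Orientations of the cell correspond to orientations of the graph. The cellular boundary is $\partial$, restricted to the splittings that respect the cyclic orders.

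For a subgroup $G\subset\Mod$, the coinvariants $C(G):=C_\bullet(\mK)_G$ hence compute $H_\bullet(G)$. In particular $C(\Mod)$ is the complex of ribbon graphs of genus one with $n$ faces.

For a graph of loop order $n+1$ let $\Phi$ be the sum of its ribbon structures of genus one. A ribbon structure on a split graph determines one on the original graph, of the same genus, by contracting the new edge. So $\Phi$ commutes with $\partial$, and it induces a map
\[
\Phi:H^{-6}(\GC_3)_{n+1}\to H_3(\mM).
\]

\subsection{Plumbed families}
Let $X$ and $Y$ be trivalent ribbon graphs whose genera add up to one, and let $n=n(X)+n(Y)-1$. Choose compact Riemann surfaces $\bar X$ and $\bar Y$ of these genera, with marked points indexed by the faces. Below, $p$ denotes a face of $X$ and $q$ a face of $Y$.

Gluing the point $q\in\bar Y$ to a moving point of $\bar X$ gives a family of stable curves with $n$ marked points, over a copy $A_q$ of $\bar X$. In the same way, gluing $p\in\bar X$ to a moving point of $\bar Y$ gives a family over a copy $A_p$ of $\bar Y$. The fibers over $p\in A_q$ and over $q\in A_p$ are the same curve
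\begin{equation}\label{equ:chain}
\bar X\cup_p\mathbb P^1\cup_q\bar Y,
\end{equation}
with one marked point on the middle component. We identify these two base points and call the result the \emph{junction} $(p,q)$. Away from the junctions the fibers have exactly one node.

We thicken this configuration by smoothing the nodes. At a junction we take a bidisc whose coordinates $s,t$ are smoothing parameters for the nodes at $p$ and $q$, and whose axes lie in $A_q$ and $A_p$. Over the rest of each $A_q$ and $A_p$ we extend it by the disc bundle of smoothings of the single node. The result is a compact $4$-manifold $\mP(X,Y)$, oriented by the complex structures, with a continuous map
\[
(\mP(X,Y),\partial\mP(X,Y))\to(\mM^{ct}_{1,n}/S_n,\ \mM),
\]
where $ct$ denotes curves of compact type.

The boundary $\partial\mP(X,Y)$ is a union of pieces $U_q$ and $U_p$, glued along the tori $T_{pq}=\{|s|=|t|=\varepsilon\}$. The piece $U_q$ is the unit tangent bundle of $\Sigma_X$. The surface over a point of $U_q$ is $\Sigma_X$ with a small disc replaced by $\Sigma_Y$, glued in along $q$, and the monodromy pushes this disc around. It embeds $\pi_1U_q$ into $\Mod$ \cite[Theorem 3.18 and section 4.2]{FM}. The same holds for $U_p$, with $X$ and $Y$ exchanged. The group $\pi_1T_{pq}$ is generated by the Dehn twists about $p$ and $q$.

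The next proposition identifies the bracket. The operation of gluing a face into a vertex, which appears in its proof, is the composition in the ribbon graph properad of Merkulov and Willwacher \cite{MW}.

\begin{prop}\label{prop:plumb}
Let $x$ and $y$ be trivalent graphs without separating edges. Then
\[
\Phi([x,y])=\pm\sum_{X,Y}\epsilon(X)\epsilon(Y)\,[\partial\mP(X,Y)]\quad\text{in }H_3(\mM),
\]
where $X$ and $Y$ run over the ribbon structures on $x$ and $y$ whose genera add up to one.
\end{prop}
\begin{proof}
We have $[x,y]=x\bullet y+y\bullet x$. We keep the half-edges of $x$ and $y$ labelled. In a term of $x\bullet y$, we call the three half-edges of the removed vertex $v$ the \emph{legs}.

\emph{Step 1: the boundary of $x\bullet y$.}
Only vertices of $y$ can be split. Splitting such a vertex $w$ creates a vertex $u$ that takes at most one half-edge of $y$. There are three cases.
\begin{enumerate}
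\item[(i)] The vertex $u$ takes one half-edge of $y$ and some legs. Then $u$ subdivides an edge $w_1w_2$ of $y$, and the same graph arises once from $w_1$ and once from $w_2$. Let $h_1,\dots,h_4$ be the half-edges along the path $w_1uw_2$. The two orientations have the form $u\,h_2h_1\,h_3h_4\,o$ and $u\,h_3h_4\,h_1h_2\,o$, so the two terms cancel.
\item[(ii)] The vertex $u$ takes two legs and nothing else. The result is $x$ with an edge $v_1v_2$ cut, and the two ends attached to vertices $w_1,w_2$ of $y$. It arises once from $v=v_1$ and once from $v=v_2$. Let $h_1,\dots,h_4$ be the half-edges along $v_1w_1$ and $w_2v_2$. The two orientations have the form $v_1h_1h_2\,v_2h_3h_4\,o$ and $-v_2h_4h_3\,v_1h_1h_2\,o$, so the two terms cancel.
\item[(iii)] The vertex $u$ takes the three legs and nothing else. The result is $x$ and $y$ joined by an edge $vw$, with orientation $h_v\wedge h_w\wedge o_x\wedge o_y$. It cancels against the corresponding term of $\partial(y\bullet x)$.
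\end{enumerate}
These cancellations take place separately for each ribbon structure on the split graph.

A ribbon structure on a term of $x\bullet y$ restricts to a ribbon structure $Y$ on $y$, and each leg ends in a face of $Y$. We sort the terms of $\Phi(x\bullet y)$ by the number of faces that occur. Three faces cannot occur. Indeed, $x\setminus v$ is connected because $x$ has no separating edge, so the surface would consist of two connected pieces glued along three circles. It would then have genus at least two.

\emph{Step 2: terms with two faces.}
Suppose that two legs at $v=v_1$ end in the face $q_1$, and the third ends in $q_2\neq q_1$. Let $e=v_1v_2$ be the edge of $x$ that contains the third leg. We record $Y$, the edge $e$, the assignment $v_1\mapsto q_1$, $v_2\mapsto q_2$, and the ribbon structure on $x\setminus e$. Two terms whose boundaries cancel in (i) or (ii) have the same data, and case (iii) does not occur. So the terms with fixed data form a cycle.

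All these terms are spines of one surface. To build it, remove discs around $v_1$ and $v_2$ from $\Sigma_{x\setminus e}$, and join the two new boundary circles to $q_1$ and $q_2$ by annuli. Outside the annuli the embedding is prescribed. In each annulus the graph consists of two arcs or of a tripod, so its embedding is determined up to a Dehn twist. The same is true for the split graphs. Hence the cycle lifts to a cycle in $C(G)$, where $G$ is generated by two commuting Dehn twists. Since $H_3(G)=0$, these terms do not contribute to the homology class.

\emph{Step 3: terms with one face.}
Suppose that all legs end in the face $q$. Their cyclic order along $q$ completes the cyclic orders at the other vertices of $x$ to a ribbon structure $X$. Write the sum of the terms with given $X,Y,q$ as $\epsilon(X)\epsilon(Y)c_q$.

Each term of $c_q$ is a spine of $\Sigma_X$ with a disc around $v$ replaced by $\Sigma_Y$. Moving the disc to a base point gives a cell of $\mK$, which is well defined modulo $\pi_1U_q$. Thus $c_q$ lifts to $C(\pi_1U_q)$. The cancellations (i) and (ii) persist in this complex. In (i) the disc stays at $v$, and in (ii) the two embeddings are related by pushing the disc along the edge $v_1v_2$. Therefore
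\[
\partial c_q=\sum_pt_{pq}\quad\text{in }C(\pi_1U_q).
\]
Here $t_{pq}$ is the sum of all ribbon graphs obtained by joining a corner of $p$ to a corner of $q$ by an edge, with orientation $h_v\wedge h_w\wedge o_X\wedge o_Y$.

The joining edge crosses a once-punctured annulus between $p$ and $q$, and its embedding is unique up to the Dehn twists about $p$ and $q$. So $t_{pq}$ lies in $C(\pi_1T_{pq})$. Its cells are squares, which parametrize sliding the two ends of the edge past a corner. The signs of the four sides of a square depend only on the half-edges at $v$ and $w$, and so they are the same for all squares. Sliding an end once around its face is the Dehn twist about that face. Hence $t_{pq}$ represents the fundamental class of $T_{pq}$, oriented by $(\arg s,\arg t)$, up to a sign independent of $X,Y,p,q$. In the same way $y\bullet x$ gives chains $c_p\in C(\pi_1U_p)$ with $\partial c_p=-\sum_qt_{pq}$.

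\emph{Step 4: comparison with $\partial\mP$.}
Fix $X$ and $Y$. Each of $U_q$, $U_p$ and $T_{pq}$ is aspherical, and hence homotopy equivalent over $\mM$ to the covering of $\mM$ defined by its fundamental group. So the cone of the difference map
\[
\bigoplus_{p,q}C(\pi_1T_{pq})\to\bigoplus_qC(\pi_1U_q)\oplus\bigoplus_pC(\pi_1U_p)
\]
computes $H_\bullet(\partial\mP(X,Y))$, and its natural map to $C(\Mod)$ induces the map to $H_\bullet(\mM)$. The chains $t_{pq}$, $c_q$ and $c_p$ form a $3$-cycle in this cone. Its Mayer--Vietoris boundary in $\bigoplus H_2(T_{pq})$ is that of the fundamental class, up to a sign independent of $X$ and $Y$. The Mayer--Vietoris boundary is injective because $H_3(U_q)=H_3(U_p)=0$. Hence $\sum c_q+\sum c_p$ represents $\pm[\partial\mP(X,Y)]$.
\end{proof}

\subsection{Getzler's relation}
For $J\subset\{1,2,3,4\}$ with $|J|\geq2$, let $\Delta_J\subset\mM_{1,4}^{ct}$ be the divisor of curves with a rational tail carrying the points $J$. Let $u_J\in H^2(\mM^{ct}_{1,4},\mM^{ct}_{1,4}\setminus\Delta_J)$ be its Thom class. Put
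\[
\zeta=12\sum u_{ij}u_{kl}-4\sum u_{ij}u_{ijk}-2\sum u_{ij}u_{1234}+6\sum u_{ijk}u_{1234}\ \in H^4(\mM_{1,4}^{ct},\mM_{1,4}),
\]
where the sums run over the $3$, $12$, $6$ and $4$ distinct monomials of the given shapes. Getzler \cite{Get} proved the relation
\[
12\delta_{2,2}-4\delta_{2,3}-2\delta_{2,4}+6\delta_{3,4}+\delta_{0,3}+\delta_{0,4}-2\delta_\beta=0\quad\text{in }H^4(\overline\mM_{1,4}).
\]
Its first four terms are the classes of the strata appearing in $\zeta$. The other three are supported on curves with a non-separating node. Thus $\zeta$ maps to zero in $H^4(\mM_{1,4}^{ct})$. It is therefore the coboundary of a class in $H^3(\mM_{1,4})$, which we may take to be $S_4$-invariant. Let
\[
\alpha\in H^3(\mM_{1,n})^{S_n}=H^3(\mM)
\]
be the sum of its pullbacks along the forgetful maps $f_I$, where $I$ runs over the four-element subsets of the marked points.

\begin{prop}\label{prop:count}
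Suppose that the genus one graph among $X,Y$ has $m$ faces and the planar one has $l$ faces. Then
\[
\langle\alpha,[\partial\mP(X,Y)]\rangle=m\,l\,(l-1)(l-2)(l-2m-1).
\]
\end{prop}
\begin{proof}
The left-hand side is the value of $\sum_If_I^*\zeta$ on $\mP(X,Y)$ relative to the boundary. The class $\zeta$ is supported on curves with at least two nodes. So this value is a sum of local contributions from the $ml$ junctions.

In the curve \eqref{equ:chain} the elliptic component has $m-1$ marked points, the middle component has one, and the rational tail has $l-1$. Both nodes survive under $f_I$ exactly if $I$ contains the middle point and at least two points of the tail. In that case no component is contracted. The two divisors through the image pull back to $\{s=0\}$ and $\{t=0\}$, and their local intersection number is $1$.

If $I$ has two points on the tail, the relevant monomial is $u_{ij}u_{ijk}$. If it has three, the monomial is $u_{ijk}u_{1234}$. So each junction contributes
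\[
-4(m-1)\binom{l-1}2+6\binom{l-1}3=(l-1)(l-2)(l-2m-1).\qedhere
\]
\end{proof}

\subsection{End of proof}
\begin{proof}[Proof of Theorem \ref{thm:bracket}]
Put $\mG=\langle\alpha,\Phi(\cdot)\rangle$. By bilinearity we may assume that $x$ and $y$ are graphs without separating edges. We apply Propositions \ref{prop:plumb} and \ref{prop:count}. The pairs in which $X$ has genus one have signed number $a_1(x)a_0(y)$, and for them $(m,l)=(i-1,j+1)$. The other pairs have signed number $a_0(x)a_1(y)$, and for them $(m,l)=(j-1,i+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Take $y=\Theta$, so that $j=2$ and $a_0(y)=-a_1(y)=2$. For $x$ of loop order $\ell$ we obtain
\begin{equation}\label{equ:d2}
\mG([\Theta,x])=\pm2(\ell-1)(\ell-2)\big(\ell(\ell+1)a_0(x)+12a_1(x)\big).
\end{equation}
This proves the first claim.

For the second, let $x$ be the loop with $2\ell-2$ vertices in which every other edge is doubled. For $\gl_N$ a doubled edge acts as $\pm2N$ times the projection onto $\mathfrak{sl}_N$. So $W_N(x)=\pm(2N)^{\ell-1}(N^2-1)$, and $a_1(x)=-a_0(x)\neq0$. Finally $\ell(\ell+1)-12=(\ell-3)(\ell+4)$ is non-zero for $\ell\geq4$.
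\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Non-vanishing for $\ell\geq6$ follows from Theorem \ref{thm:main}(b). Vanishing for $\ell\leq5$ follows from the degree bounds recalled in the introduction, since loop order $2$ contains only $\Theta$. Next, \eqref{equ:gen} gives
\begin{equation}\label{equ:a01}
a_0(P_k)=\frac{2}{(2k+1)(2k+2)},\qquad a_1(P_k)=-\frac16 .
\end{equation}
Hence $\mG([P_k,P_l])=\pm\frac83kl(k+l-1)\neq0$ by Theorem \ref{thm:bracket}.
\end{proof}

\subsection{The resulting picture of the odd graph cohomology}
We can now list the trivalent classes that support no differential.

\begin{cor}
A class in $H^{-3}(\GC_3)_\ell$ is annihilated by all differentials of \eqref{equ:ss} if and only if it is a multiple of $\Theta$ or of some $P_k$. No class of degree $\leq-4$ is the partner of a loop.
\end{cor}
\begin{proof}
Only $\Theta$ survives to $E^\infty$, so any other class annihilated by all differentials is hit by one. A differential that hits a trivalent class starts in negative excess, hence at a loop. Both statements now follow from Theorem \ref{thm:main}(a).
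\end{proof}

Table \ref{tbl} shows the two degrees that occur in Theorem \ref{thm:main}, in the range accessible to computers.

\begin{table}[h]
\begin{tabular}{c|ccccccccc}
$\ell$ & 2&3&4&5&6&7&8&9&10\\\hline
$\dim H^{-3}(\GC_3)_\ell$ & 1&1&1&2&2&3&4&5&6\\
annihilated by all $d_r$ & $\Theta$&$P_1$&&$P_2$&&$P_3$&&$P_4$&\\
$\dim H^{-6}(\GC_3)_\ell$ & 0&0&0&0&1&1&2&3&5
\end{tabular}
\medskip
\caption{\label{tbl}Dimensions taken from \cite{W11}. The differential $d_2$ maps the first row to the last row, two columns to the right.}
\end{table}

\begin{rem}
Theorem \ref{thm:main}(a) is not forced by the known vanishing results. The computation in \cite{W11} finds a class in $H^{-7}(\GC_3)_{11}$ over a finite field, which is not known to exist over $\Q$. Its graphs have $16$ vertices, so by degrees alone it could have been the partner of $L_{15}$. The theorem excludes this.
\end{rem}

\appendix
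\section{Two consistency checks}\label{app}

Neither check is used in the proofs.

First, part (a) of Theorem \ref{thm:main} implies $d_2P_k=0$. By part (b) we must then have $\ell(\ell+1)a_0(P_k)+12a_1(P_k)=0$ for $\ell=2k+1$. This holds by \eqref{equ:a01}. So the coefficients $-4$ and $6$ of Getzler's relation, which lead to \eqref{equ:d2}, agree with the calculation in the Weyl algebra for every $k$.

Second, the partner of $L_7$ is computed by hand in \cite[Appendix B]{KWZ}. Up to a factor it is $-\Gamma_1-\Gamma_2+\frac13\Gamma_3$, where each $\Gamma_i$ is a hexagon with two tripods attached and $\Gamma_3$ is the cube. The $\gl_N$ weights of the three graphs are $N^2(N^2-1)$ times $4N^2$, $2N^2$ and $2N^2+24$. So the combination has weight
\[
-\tfrac83N^2(N^2-1)(2N^2-3)=-80\sum_{i,j=1}^N(i-j)^4=-80\,W_N(P_2),
\]
in agreement with Theorem \ref{thm:main}(a).

\end{document}
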